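\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ass}[teo]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\newcommand{\der}{\mathrm{d}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sgn}{sgn}

\title{The sharp moment condition for the fast fusion limit\\ of a two-dimensional coagulation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

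\begin{document}
\maketitle

\begin{abstract}
We consider coagulating particles which are described by their volume and surface area and which relax to spheres on a time scale $\epsilon$. Cristian and Vel\'azquez showed that, under high moment bounds and structural conditions on the fusion rate, a subsequence of solutions converges weakly to a solution of Smoluchowski's equation as $\epsilon\to0$. We prove this for every positive continuous fusion rate, using only the moments which appear in the definition of a solution, and with convergence of the volume distributions in total variation. For coagulation kernels comparable to $v^{-\alpha}v'^{\beta}+v'^{-\alpha}v^{\beta}$, we show that the whole family converges if the volume moment of order $3\beta/2$ is finite, and that no smaller exponent suffices. The exponent $3\beta/2$ is also the exact uniqueness threshold for Smoluchowski's equation with such kernels. For kernels which are Dini continuous in the area, and data with enough moments, we obtain the optimal rate $O(\epsilon)$.
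\end{abstract}

\tableofcontents

\section{Introduction}

The classical coagulation equation records only the volume of a particle. This is adequate for droplets, which become spherical as soon as they merge, but not for solid particles, which need time to do so. A model that keeps track of both the volume $v$ and the surface area $a$ was proposed in \cite{Fr,KF} and analysed by Cristian and Vel\'azquez in \cite{CV22,CV}. It reads
\begin{align}\label{model}
\partial_t f_\epsilon+\frac1\epsilon\partial_a\big[r(a,v)(c_0v^{\frac23}-a)f_\epsilon\big]=\mathbb K[f_\epsilon],\qquad c_0:=(36\pi)^{\frac13},
\end{align}
where, with $\eta=(a,v)$,
\begin{align*}
\mathbb K[f](\eta)=\frac12\int_{(0,a)\times(0,v)}K(\eta-\eta',\eta')f(\eta-\eta')f(\eta')\der\eta'-f(\eta)\int_{(0,\infty)^2}K(\eta,\eta')f(\eta')\der\eta'.
\end{align*}
A collision adds areas and volumes. Between collisions, fusion lowers the area towards that of a sphere, $a_*(v):=c_0v^{2/3}$. The parameter $\epsilon$ is the ratio of the fusion time to the collision time. As $\epsilon\to0$, one expects that $f_\epsilon\to F(v,t)\delta(a-a_*(v))$, where $F$ solves Smoluchowski's equation
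\begin{align}\label{smol}
\partial_tF(v)=\frac12\int_0^v\Kb(v-v',v')F(v-v')F(v')\der v'-F(v)\int_0^\infty\Kb(v,v')F(v')\der v'
\end{align}
with the kernel $\Kb(v,v'):=K(a_*(v),v,a_*(v'),v')$.

This limit is the main result of \cite{CV} (Theorems 1.4 and 1.10 there). It is proved for continuous kernels such that
\begin{align}\label{twosided}
K_1W(v,v')\le K(\eta,\eta')\le K_0W(v,v'),\qquad W(v,v'):=v^{-\alpha}v'^{\beta}+v'^{-\alpha}v^{\beta},
\end{align}
with $K_0,K_1>0$ and $0<\alpha<\beta<1$. The fusion kernel has to be $C^1$ and comparable to $a^\mu v^\sigma$, and it has to satisfy two differential inequalities, which exclude the power laws with $\mu<-1$. For $\mu>0$, the initial datum has to integrate
\begin{align}\label{CVmom}
v^{-\mu-3}+v^{\mu+3}+v^{\sigma(\mu+3)}+a^{\mu+3}.
\end{align}
The convergence is weak, holds along a subsequence, and comes without a rate. The authors of \cite{CV} point out that they do not expect their hypotheses to be optimal.

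The goal of this paper is to find what the limit requires. We prove four results.
\begin{itemize}
\item Along subsequences, the limit holds for every continuous $r$ which is positive on non-spherical particles and every datum which integrates $v^{-\alpha}+v^\beta$. The volume distributions converge in weighted total variation (Theorem \ref{T1}).
\item Under \eqref{twosided}, the whole family converges if the datum also integrates $v^{3\beta/2}$ (Theorem \ref{T2}).
\item The exponent $3\beta/2$ is sharp. For every $r$ there are a kernel satisfying \eqref{twosided} and a datum with all lower moments finite for which \emph{no} family of solutions converges (Theorem \ref{T3}).
\item If $K$ is Dini continuous in the area at spherical particles, $r$ is bounded below by a power law and enough moments are finite, the error is $O(\epsilon)$. Neither this rate nor the Dini condition can be improved (Theorem \ref{T4}).
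\end{itemize}

The first result is obtained by replacing the dual equation used in \cite{CV} with the dissipation of a bounded subadditive function of the area. The second and third results are tied to the uniqueness problem for \eqref{smol}.

For kernels on which only size bounds are imposed, the known uniqueness theorems involve the moment of order $2\beta$; see \cite{BC} for the discrete equation and \cite{La} for a survey. Norris \cite{No} proved uniqueness when $\Kb\le\phi(v)\phi(v')$ with $\phi$ sublinear, as long as the $\phi^2$-moment of one solution is integrable in time. Throm \cite{Th} proved it, also for several components, when $\Kb\le K_0W$, $\beta<1$, and the initial moments of orders $-2\alpha$, $1$ and $2\beta$ are finite. These results already remove the subsequence under \eqref{CVmom}. Fournier and Lauren\c{c}ot \cite{FL} need fewer moments, but assume bounds on the derivatives of the kernel. We lower $2\beta$ to $3\beta/2$ by comparing two solutions in a weighted Hellinger distance instead of a weighted $L^1$ norm.

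The exponent has the following heuristic explanation. A particle of large volume $L$ undergoes about $L^\beta$ collisions per unit time. Its volume can therefore detect a relative change of size $L^{-\beta/2}$ in the distribution of small particles. If such particles have concentration $m$, they can in turn change this distribution by $mL^\beta$. A perturbation is thus multiplied by $mL^{3\beta/2}$.

The closest earlier example of non-uniqueness is that of Norris \cite[Section 3]{No}. We borrow two ideas from it: rationally independent volumes, which let the kernel read the composition of a cluster, and an infinite chain of levels whose behaviour depends on the parity of the level at which it is cut. In that example the total collision rate is infinite at time zero, which cannot happen here, and our amplification mechanism is different. To our knowledge, Theorem \ref{T3} gives the first example of two volume-conserving solutions of \eqref{smol} with the same datum and a kernel of at most linear growth.

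Existence for multi-component equations without fusion, under weak moment assumptions, is studied in \cite{FP}. A related singular limit, with fast sedimentation in place of fast fusion, is treated in \cite{CV25}.

\subsection{Notations and plan of the paper}

We write $\mathscr M_+(I)$ for the non-negative Radon measures on $I$, with the weak-$*$ topology given by $C_c(I)$. We also use the following conventions.
\begin{itemize}
\item $S:=\{(a,v):v>0,\ a\ge a_*(v)\}$ and $b(\eta):=r(\eta)(a-a_*(v))$. The set $\{a=a_*(v)\}$ is the isoperimetric line.
\item $\langle f,\varphi\rangle:=\int\varphi\,\der f$ and $M_p(f):=\langle f,v^p\rangle$.
\item $w(v):=v^{-\alpha}+v^\beta$ and $\|f\|_w:=\langle|f|,w\rangle$.
\item $F_\epsilon$ and $\Fin$ are the images of $f_\epsilon$ and $\fin$ under $(a,v)\mapsto v$.
\item $\chi_\varphi(\eta,\eta'):=\varphi(\eta+\eta')-\varphi(\eta)-\varphi(\eta')$. We call $\varphi$ subadditive if $\chi_\varphi\le0$.
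\item $c$ and $C$ are positive constants which never depend on $\epsilon$ or on the choice of a solution.
\end{itemize}

The results are stated in the next subsection. In Section \ref{S2} we construct solutions and pass to the limit along subsequences. Section \ref{S3} contains the uniqueness theorem, Section \ref{S4} the counterexample, and Section \ref{S5} the rate of convergence.

\subsection{Setting and main results}

Throughout the paper, $\alpha\ge0$ and $0<\beta\le1$. The weight $w$ is subadditive, and $v^p\le w(v)$ for $-\alpha\le p\le\beta$. Moreover,
\begin{align}\label{Wb}
W(v,v')\le w(v)w(v'),\qquad v^{-\alpha}v'^\beta\le W(v,v')\le2v^{-\alpha}v'^\beta\quad\text{if }v\le v'.
\end{align}

\begin{ass}\label{A}
The kernel $K$ is continuous and symmetric on $S\times S$, and $0\le K\le K_0W$. The function $r$ is continuous on $S$ and positive on $\{a>a_*(v)\}$. The datum $\fin\in\mathscr M_+(S)$ satisfies $\|\fin\|_w<\infty$.
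\end{ass}

Let $\mathcal T$ be the set of continuous functions $\varphi$ on $S$ which vanish for $v$ outside a compact subset of $(0,\infty)$ and satisfy $\partial_a\varphi\in C_c(S)$.

\begin{defi}\label{D}
Let $T>0$. A solution of \eqref{model} is a curve $f\in C([0,T];\mathscr M_+(S))$ with $\sup_t\|f(t)\|_w<\infty$ such that, for all $\varphi\in\mathcal T$ and $t\in[0,T]$,
\begin{align}\label{weak}
\langle f(t),\varphi\rangle+\frac1\epsilon\int_0^t\langle f(s),b\,\partial_a\varphi\rangle\der s=\langle\fin,\varphi\rangle+\frac12\int_0^t\!\iint K\chi_\varphi\,f(\der\eta,s)f(\der\eta',s)\der s.
\end{align}
Solutions $F\in C([0,T];\mathscr M_+(0,\infty))$ of \eqref{smol} are defined in the same way, with $\Kb$, $\Fin$, test functions $\varphi\in C_c(0,\infty)$, and no fusion term.
\end{defi}

\begin{rmk}
The class $\mathcal T$ contains functions of $v$ alone. This expresses that no particles enter from $a=\infty$. The definition in \cite{CV} uses compactly supported $C^1$ test functions. A solution in that sense is a solution in ours whenever $\int_0^T\int_{\{v\in J\}}r\,\der f\,\der t<\infty$ for all compact $J\subset(0,\infty)$. Indeed, one mollifies $\varphi$ and multiplies it by a cut-off $\zeta(a/n)$, for which $|b\,\partial_a[\zeta(a/n)]|\le Cr\one_{\{a\ge n\}}$. In particular, our results apply to all the solutions in the theorems of \cite{CV}.
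\end{rmk}

\subsection*{The case of general initial data}

\begin{teo}\label{T1}
Let Assumption \ref{A} hold and let $T>0$. Then \eqref{model} has a solution for every $\epsilon>0$. Every sequence of solutions $f_\epsilon$ with $\epsilon\to0$ has a subsequence along which
\begin{align}\label{conv1}
\sup_{t\in[0,T]}\|F_\epsilon(t)-F(t)\|_w\to0
\end{align}
for some solution $F$ of \eqref{smol}. Along this subsequence, for every $\tau\in(0,T]$ and every $\varphi\in C(S)$ with $|\varphi|\le w$,
\begin{align}\label{conv2}
\sup_{t\in[\tau,T]}\Big|\langle f_\epsilon(t),\varphi\rangle-\int\varphi(a_*(v),v)F(\der v,t)\Big|\to0.
\end{align}
\end{teo}

The moment condition is the one which is already part of Definition \ref{D}. The positivity of $r$ is necessary, see Remark \ref{Rnec}.

\subsection*{The case of a finite moment of order $3\beta/2$}

\begin{teo}\label{T2}
Let Assumption \ref{A} hold and let $M_{3\beta/2}(\fin)<\infty$. Suppose that either $\Kb\ge K_1W$ for some $K_1>0$, or $M_{-3\alpha}(\fin)<\infty$. Then, for every $T>0$, equation \eqref{smol} has exactly one solution $F$. For every choice of solutions $f_\epsilon$, the limits \eqref{conv1} and \eqref{conv2} hold as $\epsilon\to0$, without passing to a subsequence.
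\end{teo}

\subsection*{The case of lower moments}

\begin{teo}\label{T3}
Let $\alpha\ge0$, $\beta\in(0,1]$, and let $r$ be as in Assumption \ref{A}. There exist $T>0$, a continuous symmetric kernel $K$ satisfying \eqref{twosided}, and a datum $\fin$ supported in $\{v\ge1,\ a=a_*(v)+1\}$ with
\begin{align*}
M_p(\fin)<\infty\quad\text{for every }p<\tfrac{3\beta}2,
\end{align*}
such that the following holds. For every $t\in(0,T]$ there is $\varphi\in C_c(0,\infty)$ such that, for every choice of solutions $f_\epsilon$,
\begin{align}\label{osc}
\liminf_{\epsilon\to0}\langle F_\epsilon(t),\varphi\rangle<0<\limsup_{\epsilon\to0}\langle F_\epsilon(t),\varphi\rangle.
\end{align}
Moreover, \eqref{smol} has at least two solutions with datum $\Fin$.
\end{teo}

Solutions with finite total volume conserve it (Proposition \ref{Pmom}). Theorems \ref{T2} and \ref{T3} therefore give the following statement about the classical equation.

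\begin{cor}
Consider \eqref{smol} for continuous symmetric kernels comparable to $W$ and data with $M_{-\alpha}+M_1<\infty$. Volume-conserving solutions are unique for all such kernels and data if and only if $\beta\le\frac23$.
\end{cor}

\begin{rmk}
The endpoint $\beta=\frac23$ includes the ballistic kernel $(v^{-1}+v'^{-1})^{1/2}(v^{1/3}+v'^{1/3})^2$, for which $\alpha=\frac12$. The kernel in Theorem \ref{T3} is not homogeneous and oscillates rapidly at large volumes. Thus the threshold concerns the class \eqref{twosided}, and a particular regular kernel may need less. We do not claim that the exponent $-3\alpha$, which is used only in the absence of a lower bound, is optimal.
\end{rmk}

\subsection*{The case of Dini continuous kernels}

We measure the distance from a sphere by $\kappa(\eta):=a/a_*(v)-1$. Let $\omega:[0,\infty)\to[0,\infty)$ be bounded and continuous, with $\omega(0)=0$.

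\begin{teo}\label{T4}
Let $\mu,\sigma\in\mathbb R$ and $T>0$.
\begin{enumerate}
\item There is $p=p(\alpha,\mu,\sigma)$ with the following property. Let Assumption \ref{A} hold, let $r\ge R_0a^\mu v^\sigma$ with $R_0>0$, and suppose that
\begin{align}\label{dini}
|K(\eta,\eta')-\Kb(v,v')|\le W(v,v')\big[\omega(\kappa(\eta))+\omega(\kappa(\eta'))\big],\qquad\int_0^1\frac{\omega(x)}x\der x<\infty.
\end{align}
Let $\langle\fin,v^{-p}+v^p+a^p\rangle<\infty$, where the term $a^p$ may be omitted if $\mu>0$. Then \eqref{smol} has a unique solution $F$, and every solution of \eqref{model} satisfies
\begin{align*}
\sup_{t\in[0,T]}\|F_\epsilon(t)-F(t)\|_w+\int_0^T\langle f_\epsilon(t),w\min\{1,\kappa\}\rangle\der t\le C\epsilon.
\end{align*}
\item Let $r=a^\mu v^\sigma$, $K=W[1+\omega(\kappa(\eta))+\omega(\kappa(\eta'))]$ and $\fin=\delta_{(2c_0,1)}$. Then, whether or not the integral is finite,
\begin{align*}
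\liminf_{\epsilon\to0}\frac1\epsilon\sup_{t\in[0,T]}\|F_\epsilon(t)-F(t)\|_w\ge c\int_0^1\frac{\omega(x)}x\der x.
\end{align*}
\end{enumerate}
\end{teo}

We make no attempt to optimize $p$.

\section{The case of general initial data}\label{S2}

\subsection{Existence of solutions and concentration near the isoperimetric line}

Assumption \ref{A} is in force in this section. The first two propositions use only that $r$ is continuous and non-negative.

\begin{prop}[Moment estimates]\label{Pmom}
Every solution $f$ of \eqref{model} has the following properties for $t\in[0,T]$.
\begin{enumerate}
\item $\|f(t)\|_w\le\|\fin\|_w$.
\item If $\phi=\phi(v)\ge0$ and $v^{-p}\phi(v)$ is non-increasing for some $p\ge1$, then $\langle f(t),\phi\rangle\le C_p\langle\fin,\phi\rangle$. In particular, every volume moment which is initially finite stays bounded.
\item If $M_1(\fin)<\infty$, then $M_1(f(t))=M_1(\fin)$.
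\item For every $\delta>0$ there is a compact set $D_\delta\subset S$ such that $\int_{S\setminus D_\delta}w\,\der f(t)\le\delta$.
\item $\int_0^T\langle f(s),b\,(1+a)^{-2}\rangle\der s\le\epsilon M_0(\fin)$.
\end{enumerate}
Apart from their indices, $C_p$ and $D_\delta$ depend only on $\alpha,\beta,K_0,T$ and $\fin$. Statements 1--3 also hold for solutions of \eqref{smol}.
\end{prop}

\begin{prop}[Existence]\label{Pex}
For every $\epsilon>0$, equation \eqref{model} has a solution.
\end{prop}

\begin{prop}[Concentration]\label{Pconc}
Let $f_\epsilon$ be solutions of \eqref{model} and let $\tau\in(0,T]$. Let $g\in C(S)$ vanish on the isoperimetric line and satisfy $|g|\le Cw$. Then, as $\epsilon\to0$,
\begin{align*}
\sup_{t\in[\tau,T]}\langle f_\epsilon(t),|g|\rangle\to0,\qquad\int_0^T\!\iint|K-\Kb|\,f_\epsilon(\der\eta,t)f_\epsilon(\der\eta',t)\der t\to0.
\end{align*}
\end{prop}

We begin by enlarging the class of test functions.

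\begin{lem}\label{Ltest}
Identity \eqref{weak} also holds
\begin{enumerate}
\item for bounded Borel functions of $v$ alone, and the same is true for solutions of \eqref{smol};
\item for bounded $\varphi\in C(S)$ such that $\partial_a\varphi$ is continuous and non-negative on $\{a>a_*(v)\}$, where we set $b\,\partial_a\varphi=0$ on the isoperimetric line;
\item for time-dependent $\varphi$ such that $\varphi(\cdot,t)\in\mathcal T$ and $\varphi$, $\partial_t\varphi$, $b\,\partial_a\varphi$ are bounded and continuous, after adding $\int_0^t\langle f,\partial_s\varphi\rangle\der s$ to the right-hand side.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Wb}, $\iint K\,\der f\der f$ is bounded on $[0,T]$. For functions of $v$, both sides of \eqref{weak} are therefore integrals against finite signed measures. These measures agree on $C_c(0,\infty)$, which gives Statement 1.

For Statement 2, take $\zeta_n\in C_c(0,\infty)$ with $0\le\zeta_n\uparrow1$ and set
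\begin{align*}
\varphi_n(a,v):=\zeta_n(v)\Big[\varphi(a_*(v),v)+\int_{a_*(v)}^a\zeta_n(a'-a_*(v))\,\partial_a\varphi(a',v)\der a'\Big]\in\mathcal T.
\end{align*}
Then $|\varphi_n|\le\|\varphi\|_\infty$, $\varphi_n\to\varphi$ and $0\le b\,\partial_a\varphi_n\uparrow b\,\partial_a\varphi$. We use monotone convergence in the fusion term and dominated convergence in the other terms.

Statement 3 follows by applying \eqref{weak} on the intervals of a partition of $[0,t]$, with the time variable of $\varphi$ frozen, and letting the mesh tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmom}]
The estimates in the volume variable are of a standard type, compare \cite{No,Th}. Statement 1 follows by testing with the subadditive functions $\min\{w,n\}$.

For Statement 2, put $\phi_n:=\min\{\phi,n\}$. Then $v^{-p}\phi_n$ is non-increasing. For $v\le v'$ we get
\begin{align*}
\chi_{\phi_n}\le\big[(1+v/v')^p-1\big]\phi_n(v')\le2^p(v/v')^\beta\phi_n(v').
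\end{align*}
Hence $K\chi_{\phi_n}\le2^{p+1}K_0w(v)\phi_n(v')$ by \eqref{Wb}. We apply Gronwall's lemma and let $n\to\infty$.

For Statement 3, test with $\varphi=\min\{v,n\}$. For $v\le v'$ we have $K|\chi_\varphi|\le2K_0v^{1-\alpha}v'^\beta$, which is integrable by Statement 2. Since $\chi_\varphi\to0$ pointwise, dominated convergence applies.

Next, apply Statement 2 to $v^{-\alpha}\one_{\{v<1/R\}}$ and to $v^\beta\min\{1,v/R\}$. This shows that the integral of $w$ over $\{v\notin[1/R,R]\}$ tends to zero uniformly as $R\to\infty$. The function $a/(A+a)$ is subadditive and increasing, so Lemma \ref{Ltest} gives
\begin{align*}
\Big\langle f(t),\frac a{A+a}\Big\rangle+\frac1\epsilon\int_0^t\Big\langle f(s),\frac{Ab}{(A+a)^2}\Big\rangle\der s\le\Big\langle\fin,\frac a{A+a}\Big\rangle.
\end{align*}
The right-hand side tends to zero as $A\to\infty$. Thus the measure of $\{a>A\}$ is uniformly small, and Statement 4 follows. The choice $A=1$ gives Statement 5.
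\end{proof}

\begin{proof}[Proof of Proposition \ref{Pex}]
As in \cite{CV22,CV}, we first solve a truncated problem along characteristics. Let $K_n:=\min\{K,n\}$, with coagulation operator $\mathbb K_n$. Let $r_n\ge0$ be smooth, compactly supported, and converge to $r$ locally uniformly on $S$. The flow $\Phi_t$ of $\dot a=-\epsilon^{-1}r_n(a,v)(a-a_*(v))$, $\dot v=0$, preserves $S$. With $\lambda:=nM_0(\fin)$, consider
\begin{align*}
f(t)=e^{-\lambda t}(\Phi_t)_\#\fin+\int_0^te^{-\lambda(t-s)}(\Phi_{t-s})_\#\big(\mathbb K_n[f(s)]+\lambda f(s)\big)\der s.
\end{align*}
If $f\ge0$ and $M_0(f)\le M_0(\fin)$, then $\mathbb K_n[f]+\lambda f$ is non-negative, has mass at most $\lambda M_0(\fin)$, and is Lipschitz in $f$ for the total variation norm. The right-hand side therefore preserves the set of narrowly continuous curves of such measures. It is a contraction for $\sup_te^{-\Lambda t}\|\cdot\|_{TV}$ if $\Lambda$ is large. Its fixed point $f_n$ satisfies \eqref{weak} with $K_n$ and $r_n$, also for bounded functions of $v$. Testing with truncations of $w$ shows that $f_n$ is a solution in the sense of Definition \ref{D}.

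Proposition \ref{Pmom} now applies uniformly in $n$, so the measures $wf_n(t)$ are bounded and tight. For $\varphi\in\mathcal T$, the functions $\langle f_n(t),\varphi\rangle$ are uniformly Lipschitz in $t$. By the Arzel\`a--Ascoli theorem, along a subsequence $wf_n(t)\to wf(t)$ narrowly for every $t$, with $f$ continuous. The functions $K_n\chi_\varphi/(w(v)w(v'))$ and $r_n(a-a_*)\partial_a\varphi$ are continuous, uniformly bounded and locally uniformly convergent. We can thus pass to the limit in \eqref{weak}.
\end{proof}

\begin{rmk}\label{Rnec}
Suppose that $r(\eta_0)=0$ at a point off the isoperimetric line, and let $\fin=\delta_{\eta_0}$. If we choose $r_n(\eta_0)=0$, then $f_n(\{\eta_0\},t)\ge\exp(-K_0w(v_0)^2t)$. This bound passes to the limit and does not depend on $\epsilon$, so \eqref{conv2} fails.
\end{rmk}

\begin{proof}[Proof of Proposition \ref{Pconc}]
Let $\psi:=1-a_*(v)/a\in[0,1)$ and $X_\epsilon(t):=\langle f_\epsilon(t),\psi\rangle$. The function $b$ is positive on the compact set $D_\delta\cap\{\psi\ge\delta\}$. Hence
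\begin{align*}
\psi\le\delta+\one_{S\setminus D_\delta}+C_\delta\,b\,(1+a)^{-2}.
\end{align*}
Proposition \ref{Pmom} gives $\int_0^TX_\epsilon\le C\delta+C_\delta\epsilon$, and so $\int_0^TX_\epsilon\to0$.

Since $\partial_a\psi\ge0$, Lemma \ref{Ltest} gives $X_\epsilon(t)\le X_\epsilon(s)+C(t-s)$ for $s\le t$. Averaging over $s\in[t-h,t]$, where $0<h\le\tau\le t$, we find $X_\epsilon(t)\le h^{-1}\int_0^TX_\epsilon+Ch$. Therefore $\sup_{[\tau,T]}X_\epsilon\to0$.

Finally, continuity and the compactness of $D_\delta$ yield
\begin{align*}
|g|&\le\delta+Cw\one_{S\setminus D_\delta}+C_\delta\psi,\\
|K-\Kb|&\le\delta+K_0w(v)w(v')\one_{S^2\setminus D_\delta^2}+C_\delta\big[\psi(\eta)+\psi(\eta')\big].
\end{align*}
We integrate, let $\epsilon\to0$, and then let $\delta\to0$.
\end{proof}

\subsection{Reduction to the one-dimensional equation}\label{Sdens}

For a measure $F$ on $(0,\infty)$, let $Q^+[F]$ be the image of $\frac12\Kb\,F\otimes F$ under $(v,v')\mapsto v+v'$, and let $\lambda_F(v):=\int\Kb(v,v')F(\der v')$. By Lemma \ref{Ltest}, we have, in time-integrated form,
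\begin{align}\label{marg}
\partial_tF_\epsilon=Q^+[F_\epsilon]-\lambda_{F_\epsilon}F_\epsilon+E_\epsilon,\qquad\langle E_\epsilon,\varphi\rangle:=\frac12\iint(K-\Kb)\chi_\varphi\,\der f_\epsilon\der f_\epsilon.
\end{align}
Solutions of \eqref{smol} satisfy the same equation without $E_\epsilon$.

We will compare two such curves through their densities. Both curves are Lipschitz in total variation. All their values are therefore absolutely continuous with respect to one finite measure $\mm_0$, namely a weighted sum of their values at rational times. Every term in \eqref{marg} is then absolutely continuous with respect to $\mm:=\mm_0+\mm_0*\mm_0$. We choose jointly measurable densities for the terms on the right-hand side and integrate them in time. In this way we obtain densities of the two curves, denoted by the same letters, which for $\mm$-almost every $v$ are absolutely continuous in $t$ and satisfy their equations pointwise.

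\begin{proof}[Proof of Theorem \ref{T1}]
Existence is Proposition \ref{Pex}.

\textbf{Step 1.} The curves $F_\epsilon$ are uniformly Lipschitz in total variation, and the measures $wF_\epsilon(t)$ are bounded and tight. Along a subsequence, $wF_\epsilon(t)\to wF(t)$ narrowly for every $t\in[0,T]$. By Proposition \ref{Pconc}, $\int_0^T\|E_\epsilon\|_{TV}\der t\to0$. Since $\Kb/(w(v)w(v'))$ is bounded and continuous, $F$ solves \eqref{smol}. Also, $\lambda_{F_\epsilon}\to\lambda_F$ pointwise, and $\lambda_{F_\epsilon}\le Cw$.

\textbf{Step 2.} Put $\Delta:=F_\epsilon-F$. Discarding the term $-\lambda_{F_\epsilon}|\Delta|$, we have
\begin{align}\label{abs}
\partial_t|\Delta|\le\big|Q^+[F_\epsilon]-Q^+[F]\big|+|\lambda_{F_\epsilon}-\lambda_F|F+|E_\epsilon|.
\end{align}
The measure $Q^+[F_\epsilon]-Q^+[F]$ is the image of $\frac12\Kb\,\Delta\otimes(F_\epsilon+F)$. If $v\le v'\le R$, then $w(v+v')\le2w(v')$ and $\Kb\le2K_0R^\beta w(v)$. Consequently
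\begin{align*}
w(v+v')\Kb(v,v')\le4K_0R^\beta w(v)w(v')\quad\text{whenever }v+v'\le R.
\end{align*}
Let $Y(t):=\int_{(0,R]}w\,\der|\Delta(t)|$. We multiply \eqref{abs} by $w\one_{[\delta,R]}$ and integrate. This gives
\begin{align*}
Y(t)\le\vartheta(\delta)+C_R\int_0^tY(s)\der s+C_{\delta,R}\int_0^T\Big(\langle F,|\lambda_{F_\epsilon}-\lambda_F|\rangle+\|E_\epsilon\|_{TV}\Big)\der s,
\end{align*}
where $\vartheta(\delta):=\sup_{\epsilon,t}\int_{(0,\delta)}w\,\der(F_\epsilon+F)$ tends to zero with $\delta$. The last integral tends to zero with $\epsilon$, by Step 1 and dominated convergence. Gronwall's lemma gives $\limsup_{\epsilon\to0}\sup_tY\le\vartheta(\delta)e^{C_RT}$. We let $\delta\to0$, and then use tightness to let $R\to\infty$. This proves \eqref{conv1}.

To obtain \eqref{conv2}, combine \eqref{conv1} with Proposition \ref{Pconc} for $g=\varphi(a,v)-\varphi(a_*(v),v)$.
\end{proof}

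\section{The case of a finite moment of order $3\beta/2$}\label{S3}

We assume the hypotheses of Theorem \ref{T2} and, without loss of generality, $\Fin\ne0$. Let $F$ and $G$ be solutions of \eqref{smol} with datum $\Fin$, with densities as in Subsection \ref{Sdens}. We write
\begin{align*}
x=\sqrt{F(v,t)},\quad y=\sqrt{G(v,t)},\quad x'=\sqrt{F(v',t)},\quad y'=\sqrt{G(v',t)},
\end{align*}
and define
\begin{align*}
u(v):=v^{-\alpha}+v^{\beta/2},\qquad\mathcal H(t):=\int u\,(x-y)^2\der\mm,\qquad\Upsilon(t):=\langle F(t)+G(t),v^{-\alpha}u\rangle.
\end{align*}
By Proposition \ref{Pmom}, $\mathcal H$ and $\langle F+G,w+v^\beta u\rangle$ are bounded on $[0,T]$.

\begin{prop}[Small volumes]\label{Psmall}
We have $\Upsilon\in L^1(0,T)$. If $\Kb\ge K_1W$, there are $v_0,c_1>0$ such that
\begin{align}\label{loss}
\int_{[v,\infty)}\Kb(v,v')F(\der v',t)\ge2c_1v^{-\alpha}\quad\text{for }v\le v_0,\ t\in[0,T].
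\end{align}
\end{prop}

\begin{prop}[Evolution of the Hellinger distance]\label{Phell}
For $t\in[0,T]$,
\begin{align}\label{hell}
\mathcal H(t)\le\frac12\int_0^t\!\iint\Kb\,\mathcal B\,\der\mm\,\der\mm\,\der s,
\end{align}
where $\mathcal B$ is the symmetric function
\begin{align*}
\mathcal B:=u(v+v')(xx'-yy')^2-u(v)(x-y)(xx'^2-yy'^2)-u(v')(x'-y')(x'x^2-y'y^2).
\end{align*}
\end{prop}

\begin{proof}[Proof of Proposition \ref{Psmall}]
Note that $v^{-\alpha}u\le v^{-2\alpha}+w$. If $M_{-3\alpha}(\Fin)<\infty$, then $\Upsilon$ is bounded by Proposition \ref{Pmom}.

Suppose that $\Kb\ge K_1W$. Choose $J=[v_0,v_1]\subset(0,\infty)$ with $\Fin(J)>0$. Since $\lambda_F$ is bounded on $J$, we have $F(J,t)\ge e^{-Ct}\Fin(J)$. This implies \eqref{loss}. Now test with $\phi=\min\{v^{-\alpha},n\}$, for which $\chi_\phi\le-\phi(\min\{v,v'\})$. We obtain
\begin{align*}
c_1\int_0^T\!\int_{(0,v_0]}v^{-\alpha}\phi(v)F(\der v,t)\der t\le M_{-\alpha}(\Fin).
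\end{align*}
Letting $n\to\infty$ shows that $M_{-2\alpha}(F)\in L^1(0,T)$. The same argument applies to $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Phell}]
Let $\delta>0$ and $\theta:=\sqrt{(G+\delta)/(F+\delta)}$. For $\mm$-almost every $v$,
\begin{align*}
\partial_t\sqrt{(F+\delta)(G+\delta)}&=\tfrac12\big(\theta\,\partial_tF+\theta^{-1}\partial_tG\big)\\
&\ge\sqrt{Q^+[F]\,Q^+[G]}-\tfrac12(\lambda_F+\lambda_G)\sqrt{(F+\delta)(G+\delta)}.
\end{align*}
We integrate in time and let $\delta\to0$.

For every constant $\theta>0$ we have $xx'yy'\le\frac12(\theta x^2x'^2+\theta^{-1}y^2y'^2)$, and so $Q^+[\sqrt{FG}]\le\frac12(\theta Q^+[F]+\theta^{-1}Q^+[G])$ as measures. Taking the infimum of the densities over rational $\theta$, we get
\begin{align*}
Q^+[\sqrt{FG}]\le\sqrt{Q^+[F]\,Q^+[G]}\qquad\mm\text{-almost everywhere}.
\end{align*}
This is the classical monotonicity of the Hellinger affinity under measurable maps. Since $(x-y)^2=F+G-2\sqrt{FG}$ vanishes at $t=0$, it follows that
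\begin{align*}
(x-y)^2(v,t)\le\int_0^t\Big(Q^+[F]+Q^+[G]-2Q^+[\sqrt{FG}]-(x-y)(x\lambda_F-y\lambda_G)\Big)\der s.
\end{align*}
Multiplying by $u$, integrating and symmetrizing gives \eqref{hell}. All terms are absolutely integrable, because $u$ is subadditive and
\begin{align*}
\iint\Kb(v,v')u(v)\,(F+G)(\der v)(F+G)(\der v')\le C(1+\Upsilon)\in L^1(0,T).\tag*{\qedhere}
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, it suffices to prove that $F=G$. The proof rests on the identity
\begin{align*}
(xx'-yy')^2-(x'-y')(x'x^2-y'y^2)=x'y'(x-y)^2.
\end{align*}
We also have $xx'^2-yy'^2=(x-y)x'^2+y(x'^2-y'^2)$. Therefore $\mathcal B\le\mathcal B_1+\mathcal B_2+\mathcal B_3-\mathcal B_4$, where
\begin{align*}
\mathcal B_1&:=[u(v+v')-u(v')]_+(xx'-yy')^2,&\mathcal B_2&:=u(v')\,x'y'(x-y)^2,\\
\mathcal B_3&:=u(v)\,y\,|x-y|\,|x'^2-y'^2|,&\mathcal B_4&:=u(v)(x-y)^2x'^2.
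\end{align*}
Let $I_j$ be the integral of $\Kb\,\mathcal B_j$ over $\{v\le v'\}$. Since $\mathcal B$ is symmetric,
\begin{align}\label{Isum}
\frac12\iint\Kb\,\mathcal B\,\der\mm\,\der\mm\le I_1+I_2+I_3-\frac12I_4.
\end{align}

\textbf{Step 1.} For $v\le v'$ we have $u(v+v')-u(v')\le(v/v')v'^{\beta/2}$. Using $v/v'\le(v/v')^\beta\le1$ and \eqref{Wb}, we get
\begin{align*}
\Kb\,[u(v+v')-u(v')]_+\le2K_0\min\big\{v^{\beta-\alpha}v'^{\beta/2},\ v^{-\alpha}v'^{3\beta/2}\big\}.
\end{align*}
Moreover, $(xx'-yy')^2\le2x^2(x'-y')^2+2(x-y)^2y'^2$. We pair the first term with the first bound and the second term with the second bound. This gives
\begin{align*}
I_1\le4K_0\big[M_{\beta-\alpha}(F)+M_{3\beta/2}(G)\big]\mathcal H\le C\mathcal H.
\end{align*}
Since $2x'y'\le x'^2+y'^2$, we also have $I_2\le K_0\langle F+G,v^\beta u\rangle\mathcal H\le C\mathcal H$.

\textbf{Step 2.} By the Cauchy--Schwarz inequality,
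\begin{align*}
\int v'^\beta|x'^2-y'^2|\,\der\mm\le\Big(\int v'^{\beta/2}(x'-y')^2\der\mm\Big)^{\frac12}\Big(\int v'^{3\beta/2}(x'+y')^2\der\mm\Big)^{\frac12}\le C\mathcal H^{\frac12}.
\end{align*}
Hence
\begin{align*}
I_3\le C\mathcal H^{\frac12}\int v^{-\alpha}u\,y\,|x-y|\,\der\mm.
\end{align*}
If $M_{-3\alpha}(\Fin)<\infty$, the last integral is at most $\mathcal H^{1/2}\langle G,v^{-2\alpha}u\rangle^{1/2}\le C\mathcal H^{1/2}$. In this case $I_3\le C\mathcal H$.

If $\Kb\ge K_1W$, put $\mathcal D:=\int v^{-\alpha}u(x-y)^2\der\mm$, which is finite for almost every $t$. Then
\begin{align*}
I_3\le C(\mathcal H\,\mathcal D\,\Upsilon)^{\frac12}\le c_1\mathcal D+C\Upsilon\mathcal H.
\end{align*}
On the other hand, \eqref{loss} gives $\frac12I_4\ge c_1\mathcal D-c_1v_0^{-\alpha}\mathcal H$.

In both cases, \eqref{hell} and \eqref{Isum} yield $\mathcal H(t)\le C\int_0^t(1+\Upsilon)\mathcal H\,\der s$. Since $\Upsilon\in L^1(0,T)$, Gronwall's lemma shows that $\mathcal H\equiv0$.
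\end{proof}

\section{The case of lower moments}\label{S4}

The example contains small particles of infinitely many colours $k$, each with two possible signs, and large particles of infinitely many levels $k$. A spherical particle of level $k$ takes a majority vote among the small particles of colour $k$ which it has absorbed. According to the result, it favours one sign of colour $k-1$. A non-spherical particle of level $k$ ignores the vote and favours the sign $(-1)^k$. We will show that the lowest level which fusion fails to make spherical imposes its sign on the colours below it. This level depends on $\epsilon$.

\subsection{Construction of the initial datum and of the kernels}

For $k\ge1$, set
\begin{align*}
L_k:=2^{k^4},\qquad t_k:=2^{-k^2},\qquad\ell_k:=W(1,L_k)\in[L_k^\beta,2L_k^\beta].
\end{align*}
Define $m_1:=1$ and
\begin{align*}
m_{k+1}:=2^{k^3}\ell_k^{-1/2}\ell_{k+1}^{-1},\qquad\nu_k:=2^{-k}m_{k+1}\ell_{k+1}.
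\end{align*}
Then $\log_2m_k=-\frac32\beta k^4+O(k^3)$. The sequences $m_k\ell_k$ and $\nu_k$ are thus bounded, and
\begin{align}\label{par}
\sum_km_kL_k^p<\infty\ \text{ for }p<\tfrac{3\beta}2,\qquad\ell_k\nu_k^2t_k^3=2^{2k^3-3k^2-2k}\to\infty,\qquad\frac{t_{k+1}}{t_k}=2^{-2k-1}.
\end{align}

Choose $g_k^\pm\in(1,2)$ with $g_k^\pm\to1$, and $h_k\in(L_k,2L_k)$, so that all the numbers $1,g_k^+,g_k^-,h_k$ together are linearly independent over $\mathbb Q$. We call $1$ and the $g_k^\pm$ monomers. Let
\begin{align*}
\Fin:=\sum_{k\ge1}\Big(2^{-k}\delta_{g_k^+}+2^{-k}\delta_{g_k^-}+m_k\delta_{h_k}\Big),
\end{align*}
and let $\fin$ be the image of $\Fin$ under $v\mapsto(a_*(v)+1,v)$. By \eqref{par}, $\fin$ has the moments required in Theorem \ref{T3}.

Let $\Gamma$ be the countable set of non-empty finite sums of monomers and numbers $h_k$, with repetitions allowed. Each $v\in\Gamma$ has exactly one such representation. We can therefore define two kinds of additive functions on $\Gamma$:
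\begin{itemize}
\item the size $[v]$, which equals $1$ on monomers and $L_k$ on $h_k$, so that $[v]\le v\le2[v]$;
\item the charges $q_k(v)$, which equal $\pm1$ on $g_k^\pm$ and $0$ on all other generators.
\end{itemize}

The set $\Gamma$ is closed, and $[v]$, $q_k(v)$ and the multiplicity of $h_k$ are locally constant on it. To see this, take a convergent sequence in $\Gamma$. Its elements have a bounded number of summands. Along a subsequence, this number is constant and each summand converges. Each summand is then either eventually constant, or a monomer which tends to $1$ and thus eventually differs from $g_k^\pm$. Both claims follow.

We define
\begin{align*}
A_k&:=\{v\in\Gamma:[v]<2L_k,\ h_k\text{ occurs in }v\},\\
B_k&:=\{v\in\Gamma:[v]<2L_k,\ h_k\text{ does not occur in }v\}.
\end{align*}
The sets $A_k$ are disjoint and contain no monomers, and $B_k\cap A_j=\emptyset$ for $j\ge k$. If $v,v'\in\Gamma$ and $v+v'\in A_k$, then one summand lies in $A_k$ and the other in $B_k$. If $v+v'\in B_k$, then both lie in $B_k$.

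Let $\rho(v)$ be the largest power of $2$ not exceeding $[v]$. Then $v/4\le\rho(v)\le v$. Also, $\rho=1$ on monomers, $\rho=L_k$ on $A_k$, and $\rho\le L_k$ on $B_k$.

Suppose that continuous functions $\Theta_k:\{\eta\in S:v\in A_k\}\to[-1,1]$ are given for $k\ge2$. For $v,v'\in\Gamma$, we define a symmetric kernel by
\begin{align}\label{Kdef}
K(\eta,\eta')=K(\eta',\eta):=\ell_k\big(1\mp\tfrac12\Theta_k(\eta')\big)\quad\text{if }v=g_{k-1}^\pm,\ v'\in A_k,\ k\ge2,
\end{align}
and by $K(\eta,\eta'):=W(\rho(v),\rho(v'))$ for all other pairs. The points $g_k^\pm$ are isolated in $\Gamma$, and a bounded set meets only finitely many $A_k$. Hence $K/W$ is continuous on the closed set $\{v,v'\in\Gamma\}$. It takes values in $[\frac12\,4^{-\beta},\frac32\,4^\alpha]$. We extend it by Tietze's theorem and symmetrize. The resulting kernel satisfies \eqref{twosided} with constants which depend only on $\alpha$ and $\beta$. Since $\one_{\{v\notin\Gamma\}}$ is subadditive, all solutions are concentrated on $\{v\in\Gamma\}$, and the choice of the extension plays no role.

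Given thresholds $e_k>0$, to be chosen later, we set
\begin{align}\label{Theta}
\Theta_k(\eta):=(1-\theta_k(\eta))\sgn q_k(v)+\theta_k(\eta)(-1)^k,\qquad\theta_k(\eta):=\min\Big\{1,\frac{a-a_*(v)}{e_k}\Big\},
\end{align}
with $\sgn0=0$. From now on, $K$ denotes the kernel built from \eqref{Theta}. We denote by $K^N$ the kernel built from \eqref{Theta} for $k<N$ and from $\Theta_k\equiv(-1)^k$ for $k\ge N$. It involves only the thresholds $e_k$ with $k<N$. On $\Gamma\times\Gamma$, its restriction $\Kb^N$ to spheres involves no threshold, since it corresponds to
\begin{align}\label{ThetaN}
\Theta_k=\sgn q_k\quad(k<N),\qquad\Theta_k=(-1)^k\quad(k\ge N).
\end{align}

\subsection{Propagation of the sign in the one-dimensional equation}

\begin{prop}\label{Pcasc}
There are $T\in(0,1]$, $k_0\ge2$ and $c_2>0$ such that, for every $N>k_0$, every solution $F$ of \eqref{smol} on $[0,T]$ with kernel $\Kb^N$ and datum $\Fin$ satisfies
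\begin{align}\label{casc}
(-1)^N\big[F(\{g_k^+\},t)-F(\{g_k^-\},t)\big]\ge c_2\nu_kt\qquad\text{for }k_0\le k<N,\quad t_k\le t\le T.
\end{align}
\end{prop}

\begin{proof}
In this proof, constants depend only on $\alpha$ and $\beta$. In particular, they do not depend on $k$, $k_0$, $N$ or $T\le1$. Exchanging the names of $g_k^+$ and $g_k^-$ for all $k$ reverses the signs of all $q_k$ and $\Theta_k$, and so preserves the first relation in \eqref{ThetaN}. We may thus assume that $\Theta_N=1$ and prove \eqref{casc} without the factor $(-1)^N$. For $k>N$ we use only that $|\Theta_k|\le1$.

\textbf{Step 1. The number of particles of level $k$.} If $\phi$ is bounded and vanishes outside $A_k$, then
\begin{align}\label{tag}
\frac{\der}{\der t}\langle F,\phi\rangle=\int_{A_k}\int_\Gamma\Kb^N(v,v')[\phi(v+v')-\phi(v)]F(\der v')F(\der v).
\end{align}
The choice $\phi=\one_{A_k}$ shows that $F(A_k,t)\le m_k$. Next, take $\phi=(2-[v]/L_k)\one_{A_k}$, so that $0\le\phi\le1$ and $\phi(h_k)=1$. The bracket in \eqref{tag} is at least $-\min\{1,[v']/L_k\}$, and $\Kb^N\le C(L_k^\beta+[v']^\beta)$. The integrand is therefore at least $-C[v']^\beta$. Since $M_\beta(F)\le C$, we get
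\begin{align}\label{number}
(1-Ct)m_k\le F(A_k,t)\le m_k.
\end{align}

Put $\Sigma_k(t):=m_k^{-1}\int_{A_k}\Theta_k\,\der F(t)\in[-1,1]$. We prove by downward induction that, for $k_0\le k\le N$,
\begin{align}\label{ind}
\Sigma_k(t)\ge\tfrac12\quad\text{for }t\in[t_k,T].
\end{align}
For $k=N$ this follows from \eqref{number} if $T$ is small. Now fix $k_0\le k<N$ and assume \eqref{ind} for $k+1$. We write $q,\ell,\nu$ for $q_k,\ell_k,\nu_k$.

\textbf{Step 2. The monomers of colour $k$.} Monomers are never created. By \eqref{Kdef}, the concentrations $n^\pm(t):=F(\{g_k^\pm\},t)$ solve
\begin{align*}
\dot n^\pm=-\big(\lambda_0\mp\tfrac12m_{k+1}\ell_{k+1}\Sigma_{k+1}\big)n^\pm,\qquad\lambda_0(t):=\int W(1,\rho(v'))F(\der v',t)\le C.
\end{align*}
Hence
\begin{align*}
d(t):=n^+(t)-n^-(t)=2^{1-k}\exp\Big(-\int_0^t\lambda_0\Big)\sinh\Big(\frac{m_{k+1}\ell_{k+1}}2\int_0^t\Sigma_{k+1}\Big).
\end{align*}
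For $t\ge6t_{k+1}$, the induction hypothesis gives $\int_0^t\Sigma_{k+1}\ge\frac12t-\frac32t_{k+1}\ge\frac14t$. Therefore
\begin{align}\label{dbound}
|d(t)|\le C\nu t\quad\text{on }[0,T],\qquad d(t)\ge c_2\nu t\quad\text{on }[6t_{k+1},T].
\end{align}
Since $6t_{k+1}\le t_k$, this proves \eqref{casc} for the present $k$. It remains to prove \eqref{ind}.

\textbf{Step 3. The charge carried by the other particles in $B_k$.} Call two elements of $\Gamma$ equivalent if their representations coincide after every $g_k^-$ is replaced by $g_k^+$. The classes are finite, $B_k$ is a union of classes, and the class of a sum depends only on the classes of the summands. One class is $\xi_0:=\{g_k^+,g_k^-\}$. The functions $\rho$, $\one_{A_j}$, and $q_j$ with $j\ne k$ are constant on classes. The kernel thus has the following property:
\begin{quote}
$(*)$ For $v\in B_k$, the value $\Kb^N(v,v')$ depends on $v$ only through its class, unless $v\in\xi_0$ and $v'\in A_{k+1}$.
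\end{quote}
For classes $\zeta,\xi\subset B_k$ and any $v\in\zeta$, define
\begin{align*}
P(\xi,t):=\int_\xi q\,\der F(t),\qquad J(\zeta,\xi,t):=\int\Kb^N(v,v')\one_\xi(v+v')F(\der v',t).
\end{align*}
Only $v'\in B_k$ contribute to $J$, so by $(*)$ it does not depend on the choice of $v$. By $(*)$ again, the loss rate $\lambda_F$ has a constant value $\lambda(\zeta,t)\le C\ell$ on each class $\zeta\subset B_k$ other than $\xi_0$. Moreover,
\begin{align*}
\sum_\xi J(\zeta,\xi)\le\lambda(\zeta)\quad\text{for }\zeta\ne\xi_0,\qquad\sum_\xi J(\xi_0,\xi)\le C.
\end{align*}
We test the equation with $q\one_\xi$ and use the additivity of $q$. For $\xi\ne\xi_0$ this gives
\begin{align*}
\partial_tP(\xi)=\iint\Kb^Nq(v)[\one_\xi(v+v')-\one_\xi(v)]\,\der F\der F=\sum_\zeta P(\zeta)J(\zeta,\xi)-\lambda(\xi)P(\xi),
\end{align*}
with $P(\xi,0)=0$. We multiply by $\sgn P(\xi)$, integrate in time and sum over $\xi\ne\xi_0$. All sums converge absolutely, since $|q|\le2L_k$ on $B_k$. The gain terms with $\zeta\ne\xi_0$ are absorbed by the loss terms, and $P(\xi_0)=d$. Hence
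\begin{align}\label{Rbound}
R(t):=\sum_{\xi\ne\xi_0}|P(\xi,t)|\le C\int_0^t|d(s)|\der s\le C\nu t^2.
\end{align}

\textbf{Step 4. Mean and variance of the absorbed charge.} Define
\begin{align*}
z(t):=\int_0^t\!\int_{B_k}W(L_k,\rho(v))\,q(v)F(\der v,s)\der s,\qquad V(t):=\int_{B_k}q^2\,\der F(t).
\end{align*}
The factor $W(L_k,\rho(v))$ is constant on classes, equals $\ell$ on $\xi_0$, and is at most $2\ell$ on $B_k$. Thus $\dot z\ge\ell d-2\ell R$. By \eqref{dbound}, \eqref{Rbound} and \eqref{par},
\begin{align}\label{zbound}
z(t)\ge\ell\nu\Big(\frac{c_2}2t^2-Ct_{k+1}^2-Ct^3\Big)\ge\frac{c_2}4\ell\nu t^2\quad\text{for }t\in[t_k,T],
\end{align}
provided that $T$ is small and $k_0$ is large.

For $\phi=q^2\one_{B_k}$ we have $\chi_\phi\le2q(v)q(v')\one_{B_k}(v+v')$. By $(*)$ and symmetry, $\Kb^N(v,v')\one_{B_k}(v+v')$ depends only on the classes of $v$ and $v'$. It is at most $3\ell$ everywhere and at most $2$ on $\xi_0\times\xi_0$. Therefore
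\begin{align*}
\dot V\le2d^2+3\ell R(2|d|+R)\le C+C\ell\nu^2t^3.
\end{align*}
Since $V(0)=2^{1-k}$, we obtain
\begin{align}\label{Vbound}
V(t)\le C(1+\ell\nu^2t^4).
\end{align}

\textbf{Step 5. The majority vote.} Let $U(t):=\int_{A_k}(q-z(t))^2\der F(t)$, so that $U(0)=0$. We differentiate $U$ using \eqref{tag} with $\phi=(q-z)^2\one_{A_k}$. This is allowed because $\phi$ is a polynomial in the Lipschitz function $z$ with bounded coefficients.

If $v'\notin B_k$, then $v+v'\notin A_k$, and the bracket in \eqref{tag} is non-positive. If $v'\in B_k$, the bracket is at most
\begin{align*}
2(q(v)-z)q(v')+q(v')^2.
\end{align*}
This expression vanishes for $v'=g_{k-1}^\pm$. For every other $v'\in B_k$ we have $\Kb^N(v,v')=W(L_k,\rho(v'))$. The term which is linear in $q(v')$ thus contributes $2\dot z\int_{A_k}(q-z)\der F$, and it cancels the contribution of $\partial_t\phi$. We conclude that $\dot U\le2\ell m_kV$.

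By Chebyshev's inequality, \eqref{zbound} and \eqref{Vbound}, we have for $t\in[t_k,T]$
\begin{align*}
F(A_k\cap\{q\le0\},t)\le\frac{U(t)}{z(t)^2}\le Cm_k\frac{\ell t(1+\ell\nu^2t^4)}{\ell^2\nu^2t^4}\le Cm_k\Big(\frac1{\ell\nu^2t_k^3}+T\Big).
\end{align*}
Together with \eqref{number}, this gives $\Sigma_k(t)\ge1-CT-C(\ell_k\nu_k^2t_k^3)^{-1}$. By \eqref{par}, the right-hand side is at least $\frac12$ if $T$ is small and $k_0$ is large, independently of $N$. This completes the induction.
\end{proof}

\subsection{Selection of the sign by the fusion term}

Let $\overline r_k$ be the maximum of $r$ on $\{1\le v\le5L_k,\ 0\le a-a_*(v)\le1\}$.

\begin{lem}\label{Lslow}
Let $T\le1$ and let $f$ be a solution of \eqref{model} with datum $\fin$ and kernel $K$. Then, for all $k$ and $t\in[0,T]$, we have $a-a_*(v)\ge\exp(-\overline r_k/\epsilon)$ for $f(t)$-almost every $(a,v)$ with $v\in A_k$.
\end{lem}

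\begin{proof}
Put $x:=a-a_*(v)$. Take $\zeta\in C_c(0,\infty)$ equal to $(5L_k-v)_+$ on $[1,\infty)$, and test with
\begin{align*}
\varphi(\eta,t):=\zeta(v)\big(1-x\exp(\overline r_kt/\epsilon)\big)_+^2.
\end{align*}
Recall that $f$ is concentrated on $\{v\ge1\}$. On this set $\partial_t\varphi-\epsilon^{-1}b\,\partial_a\varphi\le0$, because $r\le\overline r_k$ where $\varphi\ne0$. Since $a_*$ is subadditive, a collision increases both $x$ and $v$, and so $\chi_\varphi\le0$. Hence $\langle f(t),\varphi(t)\rangle\le\langle\fin,\varphi(0)\rangle=0$. As $A_k\subset[1,4L_k]$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $T$ and $k_0$ be as in Proposition \ref{Pcasc}. We set $\epsilon_1:=1$ and choose $\epsilon_N$ and $e_N$ by induction on $N\ge2$. Once the $e_k$ with $k<N$ are known, so is the kernel $K^N$. By Theorem \ref{T1}, there is $0<\epsilon_N\le\min\{\epsilon_{N-1},1/N\}$ with the following property. For every solution of \eqref{model} with kernel $K^N$ and $\epsilon=\epsilon_N$, there is a solution $F$ of \eqref{smol} with kernel $\Kb^N$ such that
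\begin{align}\label{close}
\sup_{t\in[0,T]}\|F_{\epsilon_N}(t)-F(t)\|_w\le\frac1N.
\end{align}
Indeed, otherwise there would be a sequence of solutions with $\epsilon\to0$ having no subsequence as in \eqref{conv1}. We then put $e_N:=\exp(-\overline r_N/\epsilon_N)$. This completes the definition of $K$.

Let $f_{\epsilon_N}$ be any solution with kernel $K$ and $\epsilon=\epsilon_N$. For $k\ge N$ we have $\exp(-\overline r_k/\epsilon_N)\ge e_k$. By Lemma \ref{Lslow}, $\theta_k=1$ almost everywhere on $\{v\in A_k\}$ for these $k$. Thus $f_{\epsilon_N}$ is also a solution with kernel $K^N$, and \eqref{close} applies to it.

Fix $t\in(0,T]$ and $k\ge k_0$ with $t_k\le t$. Let $\varphi\in C_c(0,\infty)$ equal $\pm1$ at $g_k^\pm$ and vanish on the rest of $\Gamma$. By \eqref{casc} and \eqref{close},
\begin{align*}
(-1)^N\langle F_{\epsilon_N}(t),\varphi\rangle\ge c_2\nu_kt-\frac1N\qquad\text{for all }N>k.
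\end{align*}
This proves \eqref{osc}. Applying Theorem \ref{T1} along even and along odd $N$ gives two different solutions of \eqref{smol}.
\end{proof}

\section{The case of Dini continuous kernels}\label{S5}

\begin{proof}[Proof of Theorem \ref{T4}, Statement 1]
We take $p\ge3\alpha+2$. Then Theorem \ref{T2} applies, and $\langle F_\epsilon+F,w^2\rangle\le C$. Adding $\min\{1,x\}$ to $\omega$ preserves \eqref{dini}, so we may assume that $\omega(x)\ge\min\{1,x\}$.

\textbf{Step 1.} We show that
\begin{align}\label{diss}
\int_0^T\langle f_\epsilon(t),w^2\omega(\kappa)\rangle\der t\le C\epsilon.
\end{align}
Let $\gamma:=\sigma+\frac23\mu$, so that $r\ge c\,v^\gamma(1+\kappa)^\mu$. Define
\begin{align*}
\Psi(\eta):=w(v)^2v^{-\gamma}\int_0^{\kappa(\eta)}\frac{\omega(x)}{x(1+x)^\mu}\der x.
\end{align*}
This function is continuous on $S$ by \eqref{dini}. Since $(a-a_*)\partial_a\kappa=\kappa$, we have $b\,\partial_a\Psi\ge c\,w^2\omega(\kappa)$. We test with $\Psi/(1+\Psi/n)$, which is allowed by Lemma \ref{Ltest}, and let $n\to\infty$. This gives
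\begin{align}\label{corr}
\frac c\epsilon\int_0^T\langle f_\epsilon,w^2\omega(\kappa)\rangle\der t\le\langle\fin,\Psi\rangle+K_0\int_0^T\!\iint w(v)w(v')\Psi(\eta+\eta')\,\der f_\epsilon\der f_\epsilon\,\der t.
\end{align}
Put $j:=0$ if $\mu>0$ and $j:=1-\mu$ otherwise. The integral in the definition of $\Psi$ is at most $C(1+\kappa)^j$. Hence there is $l=l(\alpha,\mu,\sigma)\ge0$ such that, with $Z:=(1+a^j)(v^{-l}+v^l)$,
\begin{align*}
\Psi\le CZ,\qquad\Psi(\eta+\eta')\le CZ(\eta)Z(\eta').
\end{align*}
It thus suffices to bound $\langle f_\epsilon,wZ\rangle$. If $j=0$, this follows from Proposition \ref{Pmom} when $p$ is large.

If $j\ge1$, the function $\Pi:=a^{2j}v^{1-2j}$ is convex and homogeneous of degree one, hence subadditive. It is also increasing in $a$. Testing with the subadditive functions $\Pi/(1+\Pi/n)$ shows that $\langle f_\epsilon(t),\Pi\rangle\le\langle\fin,\Pi\rangle$. Since $a^jv^i\le\Pi+v^{2i+2j-1}$ for every $i\in\mathbb R$, the quantity $\langle f_\epsilon,wZ\rangle$ is again bounded when $p$ is large. Now \eqref{diss} follows from \eqref{corr}.

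\textbf{Step 2.} By \eqref{marg}, \eqref{dini}, \eqref{Wb} and the subadditivity of $w$,
\begin{align*}
\|E_\epsilon\|_w\le\iint|K-\Kb|\,[w(v)+w(v')]\,\der f_\epsilon\der f_\epsilon\le4\langle f_\epsilon,w^2\rangle\langle f_\epsilon,w^2\omega(\kappa)\rangle.
\end{align*}
Thus $\int_0^T\|E_\epsilon\|_w\der t\le C\epsilon$. We finish with the classical weighted $L^1$ estimate (see \cite{La,Th}). Multiplying the equation for $\Delta=F_\epsilon-F$ by $w\sgn\Delta$, we obtain
\begin{align*}
\frac{\der}{\der t}\|\Delta\|_w&\le\frac12\iint\Kb\,[w(v+v')-w(v)+w(v')]\,|\Delta|(\der v)(F_\epsilon+F)(\der v')+\|E_\epsilon\|_w\\
&\le K_0\langle F_\epsilon+F,w^2\rangle\|\Delta\|_w+\|E_\epsilon\|_w.
\end{align*}
Gronwall's lemma and \eqref{diss} give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, Statement 2]
Here $\Kb=W$, and $F$ is unique by Theorem \ref{T2}. All volumes are positive integers, because $\one_{\{v\notin\mathbb N\}}$ is subadditive. Define $\tau(\kappa)$ and $y(s)$ by
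\begin{align*}
\tau(\kappa):=\int_1^\kappa\frac{\der x}{c_0^\mu\,x(1+x)^\mu},\qquad\tau(y(s))=-s\quad\text{for }s\ge0.
\end{align*}

We claim that all particles of volume $1$ have $\kappa=y(t/\epsilon)$ at time $t$. Let $\zeta\in C_c(0,2)$ be non-negative with $\zeta(1)=1$. Let $g\ge0$ be smooth, vanish only at $0$, and be constant outside a sufficiently small neighbourhood of $0$. Then $\varphi:=\zeta(v)g(\tau(\kappa)+t/\epsilon)$ is an admissible test function. On $\{v\in\mathbb N\}$ it satisfies $\partial_t\varphi=\epsilon^{-1}b\,\partial_a\varphi$ and $\chi_\varphi\le0$. Hence $\langle f_\epsilon(t),\varphi(t)\rangle=0$, which is the claim.

Let $n_\epsilon(t):=F_\epsilon(\{1\},t)$ and $n(t):=F(\{1\},t)$. Both are $1-O(t)$. By Proposition \ref{Pmom}, Statement 1, the integrals of $w$ over $\{v\ge2\}$ are then $O(t)$. Since $W(1,1)=2$, it follows that
\begin{align*}
\dot n_\epsilon=-2-4\omega(y(t/\epsilon))+O(t),\qquad\dot n=-2+O(t),
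\end{align*}
uniformly in $\epsilon$. For fixed $\theta>0$ we deduce that
\begin{align*}
\lim_{\epsilon\to0}\frac{n(\epsilon\theta)-n_\epsilon(\epsilon\theta)}\epsilon=4\int_0^\theta\omega(y(s))\der s=\frac4{c_0^\mu}\int_{y(\theta)}^1\frac{\omega(x)}{x(1+x)^\mu}\der x.
\end{align*}
Since $y(\theta)\to0$ as $\theta\to\infty$, the statement follows.
\end{proof}

\end{document}
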